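\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dk}{\mathcal{E}}
\newcommand{\Gfn}{\mathbf{G}}
\newcommand{\acc}{\mathbf{a}_c}
\newcommand{\redge}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{Extreme eigenvalues of random matrix models with an external source of arbitrary rank, and spherical integrals with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

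\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of the real symmetric, Hermitian and Hermitian self-dual matrix models with external source, and of their extension to all $\beta\ge1$, with no restriction on the rank of the source. For every continuous superlinear potential and every bounded source we find the limiting locations of the top eigenvalues and the critical value at which a spike of the source detaches one of them. Under a nondegeneracy condition we prove their joint large deviation principle. For a detached eigenvalue we obtain the sharp density and the Gaussian fluctuation, conditionally on the rest of the spectrum, and the overlap of its eigenvector with the spike. These results come from a formula for the contribution of outliers to a spherical integral of full rank at arbitrary coupling. The formula is expressed through the Cauchy transform of the limiting eigenvector overlaps.
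\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $V$ be a real function and $A=\diag(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n$. The matrix model with potential $V$ and external source $A$ is the probability measure proportional to
\begin{equation}\label{eq:model}
 e^{-kn\,\Re\Tr(V(M)-AM)}\,dM,\qquad k:=\beta/2,
\end{equation}
on the $n\times n$ real symmetric ($\beta=1$), complex Hermitian ($\beta=2$) or quaternion Hermitian ($\beta=4$) matrices. The eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $M$ have the density
\begin{equation}\label{eq:pdf}
 \frac1{Z_n}\,|\Delta(\lambda)|^{2k}\,J(\lambda,a)\prod_{j=1}^n e^{-knV(\lambda_j)},
\end{equation}
where $\Delta$ is the Vandermonde determinant and
\begin{equation}\label{eq:spherical}
 J(\lambda,a)=\int e^{kn\,\Re\Tr(AQ\diag(\lambda)Q^{-1})}\,dQ
\end{equation}
is the spherical integral over $O(n)$, $U(n)$ or $Sp(n)$. Wang \cite{Wang} extended \eqref{eq:pdf} to all $\beta>0$ by expanding $J$ in Jack polynomials. We work with this extension and assume $\beta\ge1$ throughout.

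The model goes back to Br\'ezin and Hikami \cite{BH}. A basic question is when a large eigenvalue of $A$, called a spike, pulls an eigenvalue of $M$ out of the bulk, and where that eigenvalue goes. The prototype is the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. For general potentials and $\beta=2$ the question was answered by Baik and Wang \cite{BW} for sources of finite rank, and by Bertola, Buckingham, Lee and Pierce \cite{BBLP} for sources of small rank. They found that for nonconvex $V$ the largest eigenvalue may jump, at the critical value and again at secondary critical values. Wang \cite{Wang} obtained the same picture for $\beta=1,2,4$, for sources of rank one and regular one-band polynomial potentials.

When the rank is proportional to $n$, the published results known to us require special structure. For Gaussian $V$ the model is an additive deformation. Its outliers are described in \cite{CDFF}, and large deviations of the extreme eigenvalues in \cite{Maida,McKenna,GHus,BoG}. For other potentials there are analyses of $\beta=2$ with particular sources, such as \cite{BDK,CW,MFS}.

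The obstacle is the integral \eqref{eq:spherical}. At low rank, $\log J$ is of order $n$ and its limit is explicit \cite{GM,GHus,HK}. At full rank, $\log J$ is of order $n^2$ and its limit solves a variational problem \cite{Matytsin,GZ,G04,HM}. That limit cannot see a single eigenvalue, whose effect is of order $n$. The expansions in \cite{GN,Novak} go beyond the leading order, but only for $\beta=2$ and matrices of small norm.

In this paper we compute the effect of an outlier on $J$, for arbitrary bounded spectra and all $\beta\ge1$ (Theorem \ref{thm:spherical}). The answer is governed by a single curve, $K(x,y)=1$, where $K$ is the double Cauchy transform of the limiting eigenvector overlaps. From it we obtain the phase diagram of the top eigenvalues for a source of any rank (Theorem \ref{thm:location}), their large deviations (Theorem \ref{thm:ldp}), and the fluctuation of a detached eigenvalue (Theorem \ref{thm:fluct}). No one-band condition, convexity or analyticity is needed. We do not treat the fluctuations of eigenvalues that stick to the edge of the bulk.

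The main idea is to read the Dunkl equation for the overlaps, as one eigenvalue moves, as a linear system with a positive source term, and to find its growth rate. We use several ideas from earlier work. The equation for the overlaps is in Berg\`ere and Eynard \cite{BE}. The relation between mixed resolvents and the spectral curve is familiar from the two-matrix model \cite{Eynard}. The jump process in Appendix \ref{app:dunkl} is the eigenvector moment flow of Bourgade and Yau \cite{BY} when $\beta=1,2,4$. The convergence of the first conditional moment of the overlaps was studied in \cite{BGH}. The comparison of models with $n$ and $n-r$ points in Section \ref{sec:proofs} follows \cite{BDG}.

\subsection{Assumptions on the potential and the source}

Let $\lambda=\lambda^{(n)}\in\R^m$ be a sequence of vectors. We write $\lambda\Rightarrow\mu$ if the entries are bounded uniformly in $n$, $m/n\to1$, and $\frac1m\sum_i\delta_{\lambda_i}$ converges weakly to $\mu$.

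\begin{condition}\label{c:V}
$V$ is continuous, and $V(x)/|x|\to+\infty$ as $|x|\to\infty$.
\end{condition}

\begin{condition}\label{c:a}
$a\Rightarrow\nu$ for some $\nu$, and $a_j\to\alpha_j$ for every fixed $j$.
\end{condition}

Every bounded sequence of sources satisfies Condition \ref{c:a} along a subsequence. The number of spikes may be infinite. We put $\alpha_\infty=\lim_j\alpha_j$.

\subsection{Preliminary notations}

For a compactly supported probability measure $\rho$, let $e_\rho=\max\supp\rho$ and
\begin{equation}
 g_\rho(x)=\int\log|x-s|\,d\rho(s),\qquad m_\rho(x)=\int\frac{d\rho(s)}{x-s},\qquad \Sigma(\rho)=\int g_\rho\,d\rho .
\end{equation}

The Dunkl kernel $\Dk(\lambda,a)$ on $\R^m\times\R^m$ is the unique analytic solution of
\begin{equation}\label{eq:Dunkl}
 T_i\Dk=a_i\Dk,\quad \Dk(0,a)=1,\qquad T_i=\frac{\partial}{\partial\lambda_i}+k\sum_{l\ne i}\frac{1-s_{il}}{\lambda_i-\lambda_l},
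\end{equation}
where $s_{il}$ exchanges $\lambda_i$ and $\lambda_l$. It is positive \cite{Rosler}. With $a_\sigma=(a_{\sigma(1)},\dots,a_{\sigma(m)})$, define
\begin{equation}\label{eq:Jp}
 J(\lambda,a)=\frac1{m!}\sum_{\sigma\in S_m}\Dk(\lambda,kn\,a_\sigma),\qquad
 p_{ij}(\lambda,a)=\frac{\sum_{\sigma(i)=j}\Dk(\lambda,kn\,a_\sigma)}{\sum_\sigma\Dk(\lambda,kn\,a_\sigma)} .
\end{equation}
The factor $kn$ is kept when $m\neq n$. For $m=n$, $J$ is the Jack series of \cite{Wang}, see \cite{BF}, and it equals \eqref{eq:spherical} when $\beta=1,2,4$. The matrix $(p_{ij})$ is doubly stochastic. For $\beta=1,2,4$, $p_{ij}$ is the conditional mean, given the eigenvalues, of the squared overlap of the $i$th eigenvector of $M$ with the $j$th eigenvector of $A$ \cite{BE}. We use this only as an interpretation.

The leading order of $J$ is known.

\begin{prop}[\cite{GZ,G04} for $\beta=1,2$; \cite{GHua,HM} for $\beta\ge1$]\label{prop:GZ}
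If $\lambda\Rightarrow\mu$ and $a\Rightarrow\nu$, then $(kn^2)^{-1}\log J(\lambda,a)$ converges to a limit $F(\mu,\nu)$ that does not depend on $\beta$. If $\Sigma(\mu)$ and $\Sigma(\nu)$ are finite, then
\begin{equation}\label{eq:Matytsin}
 2F(\mu,\nu)+\Sigma(\mu)+\Sigma(\nu)=\int x^2\,d(\mu+\nu)-\min\int_0^1\!\!\int\Big(\frac{j^2}{\rho}+\frac{\pi^2}{3}\rho^3\Big)dx\,dt+\mathrm{const}.
\end{equation}
The minimum is over weakly continuous paths $\rho_t$ from $\mu$ to $\nu$ with $\partial_t\rho+\partial_xj=0$.
\end{prop}

The Lipschitz bound \eqref{eq:Lip} below shows that $F$ is continuous on measures supported in a fixed interval. It also shows that the existence of the limit for measures with finite $\Sigma$ implies its existence in general. The integrand in \eqref{eq:Matytsin} is convex in $(\rho,j)$, and $\rho^3$ is strictly convex. Hence the left side of \eqref{eq:Matytsin} is \emph{strictly concave} in the pair $(\mu,\nu)$. By continuity, $F(\cdot,\nu)+\frac12\Sigma$ is concave for every $\nu$.

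The next proposition is proved in Section \ref{sec:overlap}.

\begin{prop}\label{prop:overlap}
If $\lambda\Rightarrow\mu$ and $a\Rightarrow\nu$, then $\pi_n=\frac1m\sum_{i,j}p_{ij}\,\delta_{(\lambda_i,a_j)}$ converges weakly to a coupling $\pi$ of $\mu$ and $\nu$. The limit depends only on $\mu$ and $\nu$.
\end{prop}

For $x>e_\mu$ and $y>e_\nu$ we define
\begin{align}
 K(x,y)&=\iint\frac{d\pi(s,b)}{(x-s)(y-b)},\\
 S(x,y)&=xy-g_\mu(x)-g_\nu(y)-1-\Area\{(x',y'): x'>x,\ y'>y,\ K(x',y')>1\}.\label{eq:S}
\end{align}
The function $K$ is strictly decreasing in each variable, and the region in \eqref{eq:S} is bounded. For $x>e_\mu$ and $y\ge e_\nu$ let
\begin{equation}
 Y(x,y)=\inf\{y'>y: K(x,y')<1\}.
\end{equation}
Then $Y$ is continuous and nonincreasing in $x$, and $Y(x,y)=\max(y,Y(x,e_\nu))$. The area in \eqref{eq:S} equals $\int_x^\infty(Y(s,y)-y)\,ds$, so
\begin{equation}\label{eq:dS}
 \partial_xS(x,y)=Y(x,y)-m_\mu(x).
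\end{equation}
We shall see that $S$ extends continuously to $x\ge e_\mu$, $y\ge e_\nu$, and that \eqref{eq:dS} remains true at $y=e_\nu$.

In the model \eqref{eq:pdf}, $\mu$ denotes the \emph{equilibrium measure}. This is the unique maximizer of
\begin{equation}\label{eq:energy}
 \Sigma(\rho)+F(\rho,\nu)-\int V\,d\rho
\end{equation}
among compactly supported probability measures (see Subsection \ref{ss:lln}). We write $\redge=e_\mu$. For $x\ge\redge$ and $\alpha\ge e_\nu$ put
\begin{equation}
 \Psi(x;\alpha)=V(x)-2g_\mu(x)-S(x,\alpha),\qquad \Psi_0(x)=\Psi(x;e_\nu)-\Psi(\redge;e_\nu).
\end{equation}
Lemma \ref{lem:EL} shows that $\Psi$ is finite and $\Psi_0\ge0$. Also $\Psi\to\infty$ as $x\to\infty$. By \eqref{eq:dS},
\begin{equation}\label{eq:Psi}
 \Psi(x;\alpha)-\Psi(\redge;\alpha)=\Psi_0(x)-\int_\redge^x\big(\alpha-Y(s,e_\nu)\big)_+\,ds .
\end{equation}
The \emph{critical value} is the finite number
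\begin{equation}
 \acc=\sup\{\alpha\ge e_\nu:\ \redge\text{ minimizes }\Psi(\cdot\,;\alpha)\}.
\end{equation}
Finally, for $\alpha>e_\nu$ let
\begin{equation}
 c(\alpha)=\inf\{x>\redge:K(x,\alpha)<1\},\qquad \Gfn(x;\alpha)=g_\mu(x)-V(x)+\alpha x .
\end{equation}
None of these objects depends on $\beta$. For $\nu=\delta_0$, the quantities $\acc$, $c$ and $\Gfn$ are those of \cite{BW,Wang}; see Appendix \ref{app:compare}.

\subsection{Statement of main results}

The first theorem concerns the spherical integral alone. A prime on a vector means that its first entry has been removed.

\begin{thm}\label{thm:spherical}
Let $\mu,\nu$ be any compactly supported probability measures. Let $\lambda\Rightarrow\mu$ and $a\Rightarrow\nu$, both in decreasing order, with $\lambda_1\to x$ and $a_1\to y$.
\begin{enumerate}[label=(\alph*)]
\item We have
\begin{equation}\label{eq:cavity}
 \lim_{n\to\infty}\frac1{kn}\log\frac{J(\lambda,a)}{J(\lambda',a')}=S(x,y).
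\end{equation}
\item Suppose that $m=n$, $x>\limsup\lambda_2$, $y>\limsup a_2$ and $K(x,y)<1$. Then $p_{11}\to1-K(x,y)$, and
\begin{equation}\label{eq:sharp}
 \frac{J(\lambda,a)}{J(\lambda',a')}=\frac{\Gamma(kn)}{\Gamma(k)(kn)^{k(n-1)}}\,
 \frac{e^{kn\lambda_1a_1}\,(1-K(x,y))^{k-1}}{\prod_{l\ge2}(\lambda_1-\lambda_l)^k(a_1-a_l)^k}\,(1+o(1)).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Part (a) can be iterated. If $\lambda_j\to x_j$ and $a_j\to y_j$ for $j\le r$, removing the $r$ top pairs gives the limit $\sum_{j\le r}S(x_j,y_j)$. When $\nu=\delta_0$ this is the low rank formula of \cite{GM,GHus}. The bottom pairs are handled by changing the signs of $\lambda$ and $a$.
\end{rmk}

In the remaining theorems $\lambda$ has the density \eqref{eq:pdf}, and Conditions \ref{c:V} and \ref{c:a} hold.

\begin{thm}\label{thm:location}
For each fixed $j$, with probability $1$, the distance from $\lambda_j$ to the set of minimizers of $\Psi(\cdot\,;\alpha_j)$ tends to $0$. This set is as follows.
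\begin{enumerate}[label=(\alph*)]
\item Suppose that $\Psi_0(x)>0$ for all $x>\redge$. If $\alpha<\acc$ or $\alpha=e_\nu$, the only minimizer of $\Psi(\cdot\,;\alpha)$ is $\redge$.
\item If $\alpha>\acc$, the minimizers are the maximizers of $\Gfn(\cdot\,;\alpha)$ on $[c(\alpha),\infty)$, and they lie in $(c(\alpha),\infty)$. For all but countably many $\alpha$ there is only one, denoted by $x_0(\alpha)$.
\item If $V$ is convex and $C^1$, the minimizer is always unique, and $\acc=V'(\redge)-m_\mu(\redge)$. The minimizer is $\redge$ for $\alpha\le\acc$, and it solves $V'(x)-m_\mu(x)=\alpha$ for $\alpha>\acc$.
\end{enumerate}
\end{thm}

The exceptional values in (b) are the secondary critical values. Next let
\[
 I_j(x)=k\big(\Psi(x;\alpha_j)-\min\Psi(\cdot\,;\alpha_j)\big).
\]

\begin{thm}\label{thm:ldp}
Fix $r$. Define
\begin{equation}\label{eq:rate}
 \mathcal I(x_1,\dots,x_r)=\sum_{j\le r}I_j(x_j)+\sum_{j>r}\ \min_{[\redge,x_r]}I_j
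\end{equation}
if $x_1\ge\dots\ge x_r\ge\redge$, and $\mathcal I=\infty$ otherwise. Then $(\lambda_1,\dots,\lambda_r)$ satisfies the large deviation upper bound with speed $n$ and good rate function $\mathcal I$. If $\Psi(\cdot\,;\alpha_\infty)$ has a unique minimizer, it satisfies the full large deviation principle.
\end{thm}

The last theorem describes a detached eigenvalue. Let $\bar x_j$ be the largest minimizer of $\Psi(\cdot\,;\alpha_j)$, and let
\begin{equation}
 \Gfn_n(u)=\frac1n\sum_{l\ge2}\log(u-\lambda_l)-V(u)+a_1u .
\end{equation}

\begin{thm}\label{thm:fluct}
Suppose that $\alpha_1>\max(\alpha_2,\acc)$.
\begin{enumerate}[label=(\alph*)]
\item The conditional density of $\lambda_1$ given $\lambda'$ is
\begin{equation}\label{eq:cond}
 C_n(\lambda')\,e^{kn\Gfn_n(u)}\big((1-K(u,\alpha_1))^{k-1}+o(1)\big).
\end{equation}
The error tends to $0$ in probability, uniformly for $u$ in compact subsets of $(\max(c(\alpha_1),\bar x_2),\infty)$.
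\item Suppose also that $V$ is $C^2$, that the minimizer $x_0=x_0(\alpha_1)$ is unique, and that $\Gfn''(x_0;\alpha_1)\ne0$. Let $x_n$ be the critical point of $\Gfn_n$ near $x_0$. Then
\begin{equation}
 \sqrt{-kn\,\Gfn''(x_0;\alpha_1)}\;(\lambda_1-x_n)
\end{equation}
converges in distribution to a standard normal variable. Moreover $p_{11}\to1-K(x_0,\alpha_1)>0$ in probability.
\end{enumerate}
\end{thm}

\begin{rmk}
The center $x_n$ depends on $\lambda'$. It may be replaced by a deterministic sequence whenever smooth linear statistics have fluctuations $o(\sqrt n)$. This holds if $\beta=1,2,4$ and $\inf V''>0$, because \eqref{eq:model} is then uniformly log-concave and linear statistics have bounded variance. We do not prove such a bound for general $V$.
\end{rmk}

Section \ref{sec:spherical} proves Theorem \ref{thm:spherical} from Proposition \ref{prop:overlap} and a monotonicity property of the overlaps. Section \ref{sec:proofs} deduces the other three theorems. Proposition \ref{prop:overlap} is proved in Section \ref{sec:overlap}, and the monotonicity in Appendix \ref{app:dunkl}. Appendix \ref{app:compare} compares our formulas with the known cases.

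A statement proved for all sequences $\lambda\Rightarrow\mu$, $a\Rightarrow\nu$ holds uniformly, by compactness. That is, given a bound on the entries and $\epsilon>0$, its error is below $\epsilon$ once $n$ is large, $m/n$ is close to $1$, and the empirical measures are close to $\mu$ and $\nu$. We use this without further comment.

\section{The spherical integral with an outlier}\label{sec:spherical}

After multiplying $a$ by $n/m$ we may assume $m=n$. We use the following properties of the Dunkl kernel \cite{Rosler}. It is symmetric in its two arguments, and invariant when both are permuted simultaneously. It satisfies $\Dk(t\lambda,a)=\Dk(\lambda,ta)$. As a function of $\lambda$ it is the Laplace transform of a probability measure on the convex hull of the permutations of $a$.

Consequently $L=(kn)^{-1}\log J$ is convex in $\lambda$, and
\begin{equation}\label{eq:Lip}
 |\partial_{\lambda_i}L|\le\max_j|a_j|,\qquad |\partial_{a_j}L|\le\max_i|\lambda_i|,\qquad p_{ij}(\lambda,a)=p_{ji}(a,\lambda).
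\end{equation}

For $h\in\R^n$ put $f_i^h=\sum_jp_{ij}h_j$ and $\Phi_i^h=Jf_i^h$, and let $ah=(a_jh_j)_j$. A permutation of the entries of $\lambda$ permutes the functions $\Phi^h_i$ accordingly. Thus \eqref{eq:Dunkl} gives
\begin{equation}\label{eq:first}
 \frac1{kn}\partial_{\lambda_i}\Phi_i^h=\Phi_i^{ah}-\frac1n\sum_{l\ne i}\frac{\Phi_i^h-\Phi_l^h}{\lambda_i-\lambda_l}.
\end{equation}
In particular $\partial_{\lambda_i}L=\sum_jp_{ij}a_j$. The following is proved in Appendix \ref{app:dunkl}.

\begin{prop}\label{prop:mono}
If $a_1\ge\dots\ge a_n$ and $h_1\ge\dots\ge h_n$, then $f_i^h\ge f_l^h$ whenever $\lambda_i\ge\lambda_l$. In particular, $p_{11}\ge1/n$ if $\lambda_1$ is the largest entry of $\lambda$.
\end{prop}

In the rest of this section the first entry of $\lambda$ is a variable $x$. We fix $\lambda'\Rightarrow\mu$ and a decreasing $a\Rightarrow\nu$ with $a_1\to y$, and write $L(x)$, $p_{ij}(x)$, and so on. For $x>\max\lambda'$ define
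\begin{equation}
 u(x)=J(x)\prod_{l\ge2}(x-\lambda_l)^k,\qquad \phi_j(x)=\frac1n\sum_{l\ge2}\frac{p_{lj}(x)}{x-\lambda_l}\ge0 .
\end{equation}
Taking for $h$ the $j$th unit vector in \eqref{eq:first}, we obtain
\begin{equation}\label{eq:system}
 \frac1{kn}(up_{1j})'=a_j\,up_{1j}+u\,\phi_j .
\end{equation}
Therefore
\begin{equation}\label{eq:w}
 w(x):=e^{-kna_1x}u(x)p_{11}(x)\quad\text{satisfies}\quad \frac{w'}{w}=\frac{k}{p_{11}}\sum_{l\ge2}\frac{p_{l1}}{x-\lambda_l}\ge0 .
\end{equation}

\subsection{The growth rate}

\begin{lem}\label{lem:growth}
Let $e_\mu<x_1<x_2$. Then
\begin{equation}\label{eq:growth}
 \limsup_{n\to\infty}\big(L(x_2)-L(x_1)\big)\le\int_{x_1}^{x_2}\big(Y(x,y)-m_\mu(x)\big)\,dx .
\end{equation}
If $\limsup\max\lambda'<x_1$, then $L(x_2)-L(x_1)$ converges to the right side.
\end{lem}

Note that in \eqref{eq:growth} entries of $\lambda'$ may lie in $[x_1,x_2]$ or above it.

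\begin{proof}
For $z>y$ let $h_j=(z-a_j)^{-1}$. For large $n$ these weights are decreasing in $j$ and bounded above and below by positive constants. Hence $(kn)^{-1}\log\Phi_1^h=L+o(1)$. Since $a_jh_j=zh_j-1$, equation \eqref{eq:first} reads
\begin{equation}\label{eq:resolvent}
 \frac1{kn}\partial_x\Phi_1^h=z\Phi_1^h-J-\frac1n\sum_{l\ge2}\frac{\Phi_1^h-\Phi_l^h}{x-\lambda_l}.
\end{equation}
Every term of the sum is nonnegative by Proposition \ref{prop:mono}. Let $0\le\chi\le1$ be continuous, equal to $1$ on $\supp\mu$ and to $0$ near $[x_1,\infty)$. Multiplying the $l$th term by $\chi(\lambda_l)$ can only increase the right side. Proposition \ref{prop:overlap} then gives, uniformly on $[x_1,x_2]$,
\begin{equation}\label{eq:ineq}
 \frac1{kn}\partial_x\Phi_1^h\le\big(z-m_\mu(x)+o(1)\big)\Phi_1^h+\big(K(x,z)-1+o(1)\big)J .
\end{equation}
If $z>Y(x_1,y)$, the last term is negative on $[x_1,x_2]$. So the left side of \eqref{eq:growth} is at most $\int_{x_1}^{x_2}(Y(x_1,y)-m_\mu(x))\,dx$. We apply this on the intervals of a partition and refine the partition. Since $Y$ is monotone, \eqref{eq:growth} follows.

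Now suppose that $\limsup\max\lambda'<x_1$. Then $\chi$ can be taken equal to $1$ on all entries of $\lambda'$, and \eqref{eq:ineq} is an equality. We claim that
\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\big(L(x_2)-L(x_1)\big)\ge\int_{x_1}^{x_2}\big(Y(x_2,y)-m_\mu(x)\big)\,dx .
\end{equation}
If $Y(x_2,y)>y$, take $y<z<Y(x_2,y)$. The last term in \eqref{eq:ineq} is then positive on $[x_1,x_2]$, and we let $z\uparrow Y(x_2,y)$. If $Y(x_2,y)=y$, then \eqref{eq:lower} follows from $w(x_2)\ge w(x_1)$ and $1/n\le p_{11}\le1$. Refining the partition completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spherical}(b)}

Suppose that $y>\limsup a_2$. Let $x>\limsup\lambda_2$ with $K(x,y)<1$. Choose $x_1<x$ with the same two properties. In a neighbourhood of $[x_1,x]$ we have $Y=y$. The functions $L$ are convex, so Lemma \ref{lem:growth} implies the convergence of their derivatives. Thus $u'/(knu)\to y$ uniformly on $[x_1,x]$.

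We first find the overlaps. Solving \eqref{eq:system} gives
\[
 p_{1j}(x)=e^{kna_j(x-x_1)}\frac{u(x_1)}{u(x)}\,p_{1j}(x_1)
 +\int_0^{kn(x-x_1)}e^{a_j\tau}\,\frac{u(x-\frac\tau{kn})}{u(x)}\,\phi_j\big(x-\tfrac\tau{kn}\big)\,d\tau .
\]
Multiply by $\psi(a_j)$, with $\psi$ continuous, and sum over $j\ge2$. The ratio of the values of $u$ in the integral is $e^{-\tau(y+o(1))}$, and $a_j\le y-\eta$ for some $\eta>0$. Hence the first term is exponentially small and the integrand is bounded by $Ce^{-\eta\tau/2}$. By Proposition \ref{prop:overlap} and dominated convergence,
\begin{equation}\label{eq:row}
 \sum_{j\ge2}\psi(a_j)\,p_{1j}(x)\longrightarrow\int_0^\infty\!\!\iint\frac{\psi(b)e^{-\tau(y-b)}}{x-s}\,d\pi(s,b)\,d\tau=\iint\frac{\psi(b)\,d\pi(s,b)}{(x-s)(y-b)} .
\end{equation}
The same argument applies along any sequence of points converging to $x$, so the convergence is locally uniform. The choice $\psi=1$ gives $p_{11}\to1-K(x,y)$.

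The hypotheses are symmetric in $\lambda$ and $a$. So we may exchange their roles in \eqref{eq:row} and take $\psi(s)=(x-s)^{-1}$. This gives
\[
 \sum_{l\ge2}\frac{p_{l1}}{x-\lambda_l}\longrightarrow-\partial_xK(x,y).
\]
By \eqref{eq:w}, for each fixed $X>x$,
\begin{equation}\label{eq:wratio}
 \frac{w(x)}{w(X)}\longrightarrow\Big(\frac{1-K(x,y)}{1-K(X,y)}\Big)^k .
\end{equation}

Next we control $w$ near infinity, uniformly in $n$. For large $s$, the monotonicity of $w$ and $1/n\le p_{11}\le1$ give $L(s)-L(s/2)\ge a_1s/2-C$. By convexity $L'(s)\ge a_1-2C/s$. On the other hand
\[
 a_1-L'(s)=\sum_j(a_1-a_j)p_{1j}\ge\eta(1-p_{11}).
\]
So $1-p_{11}(s)=O(1/s)$, and \eqref{eq:w} gives $w'/w=O(s^{-2})$. Therefore $w(\infty)/w(X)=1+O(1/X)$ uniformly in $n$. Letting $X\to\infty$ in \eqref{eq:wratio}, we get
\begin{equation}\label{eq:wlimit}
 w(x)=w(\infty)\,(1-K(x,y))^k\,(1+o(1)).
\end{equation}

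It remains to compute $w(\infty)$ for fixed $n$. We use the branching formula \cite{OO} in the form
\begin{equation}
 J((s,\lambda'),a)=\E\big[e^{kns\sum_j\omega_ja_j}\,J(\lambda',\tilde a)\big].
\end{equation}
Here $\omega$ has the Dirichlet distribution with all parameters equal to $k$, and $\tilde a$ consists of the $n-1$ zeros of $\sum_j\omega_j\prod_{i\ne j}(z-a_i)$. As $s\to\infty$ the expectation concentrates at $\omega=(1,0,\dots,0)$, where $\tilde a=a'$. Laplace's method gives
\[
 J((s,\lambda'),a)\sim e^{knsa_1}J(\lambda',a')\,\frac{\Gamma(kn)}{\Gamma(k)}\prod_{j\ge2}\big(kns(a_1-a_j)\big)^{-k}.
\]
Since $p_{11}(s)\to1$,
\[
 w(\infty)=\frac{\Gamma(kn)}{\Gamma(k)(kn)^{k(n-1)}}\,\frac{J(\lambda',a')}{\prod_{j\ge2}(a_1-a_j)^k}.
\]
Together with \eqref{eq:wlimit}, the definition of $w$ and the limit of $p_{11}$, this proves \eqref{eq:sharp}. \qed

\subsection{Proof of Theorem \ref{thm:spherical}(a)}

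Suppose first that $x>\limsup\lambda_2$ and $y>\limsup a_2$. Choose $X>x$ with $K(X,y)<1$. By \eqref{eq:sharp} and Stirling's formula, when $\lambda_1=X$ the limit in \eqref{eq:cavity} is
\[
 Xy-g_\mu(X)-g_\nu(y)-1=S(X,y).
\]
Lemma \ref{lem:growth} and \eqref{eq:dS} now give \eqref{eq:cavity} at $x$.

Applying this to sequences without other outliers, we see from \eqref{eq:Lip} that $S$ is Lipschitz on bounded sets. So it extends continuously to $x\ge e_\mu$, $y\ge e_\nu$.

In the general case we add $\epsilon$ to both $\lambda_1$ and $a_1$. This changes $L$ by $O(\epsilon)$ and brings us to the case already treated. Letting $\epsilon\to0$ proves \eqref{eq:cavity}. Finally, \eqref{eq:cavity} and Lemma \ref{lem:growth} show that \eqref{eq:dS} also holds for $y=e_\nu$. \qed

\section{Proofs of Theorems \ref{thm:location}, \ref{thm:ldp} and \ref{thm:fluct}}\label{sec:proofs}

\subsection{The equilibrium measure}\label{ss:lln}

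\begin{lem}\label{lem:tight}
Let $V$ satisfy Condition \ref{c:V}, and let $m/n\to1$. Consider a density on $\R^m$ proportional to $|\Delta(\lambda)|^{2k}\exp\big(kn(\Lambda(\lambda)-\sum_jV(\lambda_j))\big)$, where $\Lambda$ is Lipschitz in each variable, uniformly in $n$. For every $D$ there is $R$ such that $\Prob(\max_j|\lambda_j|>R)\le e^{-Dn}$ for large $n$.
\end{lem}

\begin{proof}
We have $|x-s|\le(1+|x|)(1+|s|)$ and $\int_0^1\log|x'-s|\,dx'\ge\log(1+|s|)-C$. Condition on all coordinates but one. Bound the normalizing integral of the remaining coordinate from below by Jensen's inequality on $[0,1]$. Its conditional density at $x$ is then at most $\exp(Cn(1+|x|)-knV(x))$. Integrating over $|x|>R$ and summing over the coordinates proves the claim.
\end{proof}

Condition \eqref{eq:pdf} on $\max_j|\lambda_j|\le R$. By Proposition \ref{prop:GZ}, $(kn^2)^{-1}\log J$ is uniformly close to a continuous function of the empirical measure. We apply the large deviation principle for log-gases \cite[Section 2.6]{AGZ} and Varadhan's lemma. They show that the empirical measure concentrates, at speed $n^2$, on the maximizers of \eqref{eq:energy} among measures on $[-R,R]$.

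The functional \eqref{eq:energy} is the sum of the strictly concave function $\frac12\Sigma$, the concave function $\frac12\Sigma+F(\cdot,\nu)$, and a linear term. So the maximizer is unique. By Lemma \ref{lem:tight} it is the limit in probability of the unconditioned empirical measure when $R$ is large, and hence does not depend on $R$. This is the equilibrium measure $\mu$.

It follows that for every $D$ there are \emph{good events} $\Omega_n$, invariant under permutations, such that for large $n$
\begin{equation}\label{eq:good}
 \Prob(\Omega_n^c)\le2e^{-Dn},\qquad\text{and}\qquad \lambda\Rightarrow\mu\ \text{ for every sequence }\lambda\in\Omega_n .
\end{equation}
Indeed, we take the event that $\max_j|\lambda_j|\le R$ and that the empirical measure is within $\delta_n$ of $\mu$, with $\delta_n\to0$ slowly.

Fix $r$. The \emph{reduced model} is \eqref{eq:pdf} with $n-r$ points and the source $(a_{r+1},\dots,a_n)$. Everything above applies to it, with the same $\mu$.

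\begin{lem}\label{lem:EL}
$g_\mu(\redge)$ is finite, and $\Psi_0\ge0$ on $[\redge,\infty)$.
\end{lem}

\begin{proof}
Fix $x>\redge$. The measure $\mu$ has no atoms, since $\Sigma(\mu)$ is finite. Let $\mu_\epsilon$ be obtained by moving the top part of $\mu$, of mass $\epsilon$, to the uniform measure on $[x,x+\epsilon]$.

Take the vectors of quantiles of $\mu$, $\mu_\epsilon$ and $\nu$. Remove the top $\lceil\epsilon n\rceil$ pairs one at a time, using the uniform version of Theorem \ref{thm:spherical}(a). The vectors that remain are the same for $\mu$ and $\mu_\epsilon$. Hence
\[
 F(\mu_\epsilon,\nu)-F(\mu,\nu)=\epsilon\big(S(x,e_\nu)-S(\redge,e_\nu)\big)+o(\epsilon).
\]
Fix $\eta>0$. For $s$ in the support of $\mu$ and $s'$ in its top part, $|s'-s|\le\redge+\eta-s$ when $\epsilon$ is small. Therefore
\[
 \Sigma(\mu_\epsilon)-\Sigma(\mu)\ge2\epsilon\big(g_\mu(x)-g_\mu(\redge+\eta)\big)+o(\epsilon).
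\]
As $\mu$ maximizes \eqref{eq:energy}, we conclude that $\Psi(x;e_\nu)\ge V(\redge)-2g_\mu(\redge+\eta)-S(\redge,e_\nu)$. Let $\eta\downarrow0$.
\end{proof}

By \eqref{eq:Psi}, if $\alpha<\alpha'$ then $\Psi(\cdot\,;\alpha')-\Psi(\cdot\,;\alpha)$ is nonincreasing. So the largest minimizer of $\Psi(\cdot\,;\alpha)$, on $[\redge,\infty)$ or on any interval $[\redge,s]$, is nondecreasing in $\alpha$. In particular $\bar x_1\ge\bar x_2\ge\cdots$.

\subsection{Proof of Theorem \ref{thm:ldp}}

We first bound the top eigenvalue from above. There may be many other outliers, and this is where the generality of \eqref{eq:growth} is needed.

\begin{lem}\label{lem:top}
For $s>\bar x_1$ we have $\Prob(\lambda_1\ge s)\to0$. In the reduced model the same holds for the largest point and $s>\bar x_{r+1}$.
\end{lem}

\begin{proof}
Symmetrize the density, and condition on all coordinates but one. On the good event these form a vector $\lambda'\Rightarrow\mu$. Up to a constant, the conditional density of the remaining coordinate is $e^{kn\theta(x)}$, where
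\[
 \theta(x)=L(x)-V(x)+\frac2n\sum_{l\ge2}\log|x-\lambda_l| .
\]
Let $B=[\bar x_1+\eta,\bar x_1+2\eta]$ with $\bar x_1+2\eta<s$. We have three estimates, uniform for $x\in[s,R]$ and $x'\in B$.
\begin{itemize}
\item By \eqref{eq:growth}, $L(x)-L(x')\le S(x,\alpha_1)-S(x',\alpha_1)+o(1)$.
\item By upper semicontinuity, $\frac1n\sum_l\log|x-\lambda_l|\le g_\mu(x)+o(1)$.
\item The average over $B$ of $\frac1n\sum_l\log|x'-\lambda_l|$ converges to the average of $g_\mu$, because $\int_B\log|x'-\cdot|\,dx'$ is continuous.
\end{itemize}
Apply Jensen's inequality to $\int_Be^{kn\theta}$. The conditional density at $x$ is then at most
\[
 \eta^{-1}\exp\Big(-kn\big(\Psi(x;\alpha_1)-\max_B\Psi(\cdot\,;\alpha_1)-o(1)\big)\Big).
\]
For small $\eta$ this is exponentially small on $[s,R]$. A union bound over the coordinates finishes the proof. The reduced model is treated in the same way.
\end{proof}

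Let $Z'$ be the normalization constant of the reduced model. Divide the unnormalized density \eqref{eq:pdf} by that of the reduced model at $\lambda_{>r}=(\lambda_{r+1},\dots,\lambda_n)$. The quotient is
\[
 \mathcal R(\lambda)=\frac{J(\lambda,a)}{J(\lambda_{>r},a_{>r})}\prod_{j\le r}\Big(e^{-knV(\lambda_j)}\prod_{l>j}(\lambda_j-\lambda_l)^{2k}\Big).
\]
Suppose that $\lambda\Rightarrow\mu$ and $\lambda_j\to x_j$ for $j\le r$. Then necessarily $x_1\ge\dots\ge x_r\ge\redge$. Applying Theorem \ref{thm:spherical}(a) $r$ times, we get
\begin{equation}\label{eq:R}
 \limsup_{n\to\infty}\frac1{kn}\log\mathcal R(\lambda)\le-\sum_{j\le r}\Psi(x_j;\alpha_j).
\end{equation}
If $x_1>\dots>x_r>\limsup\lambda_{r+1}$, the limit exists and equality holds.

Write $\Lambda_r=(\lambda_1,\dots,\lambda_r)$. Let $\mathcal C\subset\R^r$ be closed. From \eqref{eq:good} and \eqref{eq:R},
\begin{equation}\label{eq:ub}
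 \Prob(\Lambda_r\in\mathcal C)\le2e^{-Dn}+\frac{Z'}{Z_n}\exp\Big(-kn\Big(\inf\sum_{j\le r}\Psi(x_j;\alpha_j)-o(1)\Big)\Big),
\end{equation}
where the infimum is over the points of $\mathcal C$ with $x_1\ge\dots\ge x_r\ge\redge$.

Let $\mathcal O\subset\R^r$ be an open set containing a point with $x_1\ge\dots\ge x_r\ge\bar x_{r+1}$. Move this point slightly so that all the inequalities become strict. Integrate $\Lambda_r$ over a small cube around it. Integrate $\lambda_{>r}$ over the part of the good event of the reduced model where $\lambda_{r+1}$ stays a fixed distance below the cube. By Lemma \ref{lem:top} this part has probability tending to $1$. The case of equality in \eqref{eq:R} and the continuity of $\Psi$ give
\begin{equation}\label{eq:lb}
 \Prob(\Lambda_r\in\mathcal O)\ge\frac{Z'}{Z_n}\exp\Big(-kn\Big(\sum_{j\le r}\Psi(x_j;\alpha_j)+o(1)\Big)\Big).
\end{equation}

Take $\mathcal C=\mathcal O=\R^r$ and $x_j=\bar x_j$. Then \eqref{eq:ub} and \eqref{eq:lb} show that
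\[
 \frac1{kn}\log\frac{Z'}{Z_n}\longrightarrow\sum_{j\le r}\min\Psi(\cdot\,;\alpha_j).
\]
So for every $r$ the upper bound holds with the rate function $\sum_{j\le r}I_j(x_j)$. The lower bound holds with the same function at all ordered points with $x_r\ge\bar x_{r+1}$.

We now pass to \eqref{eq:rate}. Apply the upper bound with $r'>r$ coordinates. This gives the upper bound for $\Lambda_r$ with the second sum in \eqref{eq:rate} truncated at $r'$. The truncated functions are good rate functions that increase to $\mathcal I$. Their infima over a closed set therefore increase to that of $\mathcal I$, which proves the upper bound.

For the lower bound, let $x_\infty$ be the unique minimizer of $\Psi(\cdot\,;\alpha_\infty)$. Since $\Psi(\cdot\,;\alpha_j)\to\Psi(\cdot\,;\alpha_\infty)$ locally uniformly and these functions are uniformly coercive, $\bar x_j\to x_\infty$. If $\mathcal I(x_1,\dots,x_r)<\infty$, then $x_r\ge x_\infty$, for otherwise the terms of the series would not tend to $0$.

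Fix $\eta>0$. Put $\tilde x_j=x_j+\eta$ for $j\le r$. For $j>r$ let $\tilde x_j$ be the largest minimizer of $I_j$ on $[\redge,x_r+\eta]$. This sequence is nonincreasing, and $\tilde x_{r'}=\bar x_{r'}\ge\bar x_{r'+1}$ for large $r'$. So the lower bound with $r'$ coordinates applies at $(\tilde x_1,\dots,\tilde x_{r'})$. The rate there is at most
\[
 \sum_{j\le r}I_j(x_j+\eta)+\sum_{j>r}\ \min_{[\redge,x_r]}I_j .
\]
Letting $\eta\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:location}}

The first assertion follows from the upper bound in Theorem \ref{thm:ldp}, with $r=j$, and the Borel--Cantelli lemma.

(a) The case $\alpha=e_\nu$ is the hypothesis. Let $\alpha<\acc$, and choose $\alpha'>\alpha$ for which $\redge$ is a minimizer. Suppose that $\Psi(x;\alpha)\le\Psi(\redge;\alpha)$ for some $x>\redge$. Since $\Psi_0(x)>0$, the integral in \eqref{eq:Psi} is positive. It therefore increases strictly when $\alpha$ is replaced by $\alpha'$. This gives $\Psi(x;\alpha')<\Psi(\redge;\alpha')$, a contradiction.

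(b) Let $\alpha>\acc$, so that $\redge$ is not a minimizer. On $(\redge,c(\alpha))$ the integrand in \eqref{eq:Psi} vanishes. Hence $\Psi(x;\alpha)\ge\Psi(\redge;\alpha)$ on $[\redge,c(\alpha)]$, and all minimizers lie in $(c(\alpha),\infty)$. On that interval $Y(x,\alpha)=\alpha$, so $\Psi+\Gfn$ is constant.

If $\alpha''<\alpha$, then $\Psi(\cdot\,;\alpha)-\Psi(\cdot\,;\alpha'')$ is strictly decreasing on $(c(\alpha),\infty)$. Consequently
\begin{equation}\label{eq:order}
 \text{no minimizer for }\alpha''\text{ exceeds a minimizer for }\alpha .
\end{equation}
The open intervals between the smallest and the largest minimizer are thus disjoint for different $\alpha>\acc$. Only countably many of them can be nonempty.

(c) The derivative $\partial_x\Psi=V'-m_\mu-Y$ is strictly increasing, so the minimizer is unique. It equals $\redge$ exactly when
\[
 V'(\redge)-m_\mu(\redge)\ge\max\big(\alpha,Y(\redge+,e_\nu)\big).
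\]
By Lemma \ref{lem:EL} this holds for $\alpha=e_\nu$. So it holds exactly when $\alpha\le V'(\redge)-m_\mu(\redge)$. The equation for $\alpha>\acc$ follows from (b). \qed

\subsection{Proof of Theorem \ref{thm:fluct}}

With probability tending to $1$ we have $\lambda'\Rightarrow\mu$ and $\lambda_2\le\bar x_2+o(1)$. Theorem \ref{thm:spherical}(b) then applies with $\lambda_1=u$, uniformly on the compact sets in question. Substituting \eqref{eq:sharp} into \eqref{eq:pdf} gives \eqref{eq:cond}.

For (b), we have $x_0>c(\alpha_1)$ by Theorem \ref{thm:location}, and $\bar x_2\le x_0$ by \eqref{eq:order}. Equality is impossible. It would make both $\partial_x\Psi(x_0;\alpha_1)$ and $\partial_x\Psi(x_0;\alpha_2)$ vanish, whereas $Y(x_0,\alpha_1)=\alpha_1>Y(x_0,\alpha_2)$.

So \eqref{eq:cond} holds in a fixed neighbourhood of $x_0$. In that neighbourhood $\Gfn_n\to\Gfn(\cdot\,;\alpha_1)$ in $C^2$, in probability. By Theorem \ref{thm:location}, the conditional probability that $\lambda_1$ lies in the neighbourhood tends to $1$ in probability. Laplace's method applied to \eqref{eq:cond} gives the normal limit. The limit of $p_{11}$ is given by Theorem \ref{thm:spherical}(b). \qed

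\section{Proof of Proposition \ref{prop:overlap}}\label{sec:overlap}

We may assume that $m=n$ and that $a$ is decreasing. By continuity we may also assume that the entries of $\lambda$ are strictly decreasing. The plan is to smooth $\lambda$ by a short run of Dyson's Brownian motion. After smoothing, integration by parts determines the overlaps recursively.

\paragraph{Step 1: smoothing.}
Let $(X_t,I_t)$ be the process of Appendix \ref{app:dunkl}, with $X_0=\lambda$ and $I_0$ uniform on $\{1,\dots,n\}$. Its generator is $\mathcal A$, given by \eqref{eq:gen}. By \eqref{eq:Dunkl}, $\mathcal A\Phi^h=\frac{kn}2|a|^2\,\Phi^h$ for every $h$.

We change the measure by the martingale $e^{-kn|a|^2t/2}J(X_t,a)/J(\lambda,a)$. This adds the bounded drift $\partial_iL$ to the $i$th coordinate of $X$. It does not change the law of $I$ given $X$. Under the new measure, $f^h_{I_t}(X_t,a)$ is a bounded martingale. The jump rates are symmetric, so $I_t$ is uniform and independent of $X$.

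Let $\xi_t$ be the coordinate of $X_t$ with index $I_t$. For a constant $b$, the new generator maps $(z_i-b)^2$ to
\[
 2(z_i-b)\,\partial_iL+\frac1{kn}+\frac{n-1}n ,
\]
since the singular terms cancel. Hence $\E(\xi_t-\xi_0)^2\le Ct$ for $t\le1$.

Write $f_i^{(q)}$ for $f_i^h$ with $h_j=a_j^q$, and let $\varphi\in C_c^1(\R)$. Then
\begin{equation}\label{eq:smooth}
 \iint\varphi(s)b^q\,d\pi_n=\E\big[\varphi(\xi_0)f^{(q)}_{I_t}(X_t,a)\big]=N_{q,n}(\varphi)+O(\sqrt t),
\end{equation}
where
\[
 N_{q,n}(\varphi)=\E\,\frac1n\sum_i\varphi(z_i)f_i^{(q)}(z,a),\qquad z=X_t .
\]
The error in \eqref{eq:smooth} is uniform in $n$. It therefore suffices to show that, for fixed $t$, $N_{q,n}(\varphi)$ has a limit that depends only on $\mu$, $\nu$ and $t$.

\paragraph{Step 2: the empirical measure at time $t$.}
By \eqref{eq:kernel}, the density of $z=X_t$ is proportional to
\begin{equation}\label{eq:one}
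 |\Delta(z)|^{2k}\,e^{-kn|z|^2/2t}\,J(\lambda/t,z)\,J(z,a).
\end{equation}
The density of $(z,\tilde z)=(X_t,X_{2t})$ is proportional to
\[
 |\Delta(z)\Delta(\tilde z)|^{2k}\,e^{-kn(|z|^2/t+|\tilde z|^2/2t)}\,J(\lambda/t,z)\,J(z,\tilde z/t)\,J(\tilde z,a).
\]
By Lemma \ref{lem:tight}, both vectors are bounded by a constant with probability tending to $1$. Let $\mathcal D$ denote the dilation of measures by $1/t$. As in Subsection \ref{ss:lln}, the two empirical measures concentrate on the maximizers $(\rho,\tilde\rho)$ of
\[
 \Big[\tfrac12\Sigma(\rho)+F(\mathcal D\mu,\rho)\Big]+\Big[\tfrac12\Sigma(\rho)+\tfrac12\Sigma(\tilde\rho)+F(\rho,\mathcal D\tilde\rho)\Big]+\Big[\tfrac12\Sigma(\tilde\rho)+F(\tilde\rho,\nu)\Big]+\text{linear terms}.
\]
The middle bracket is strictly concave and the other two are concave. So the maximizer is unique. Hence the empirical measure of $z$ converges in probability to a measure $\mu_t$ that depends only on $\mu$, $\nu$ and $t$.

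By \eqref{eq:one}, $\mu_t$ also maximizes
\begin{equation}\label{eq:onefun}
 \Sigma(\rho)-\frac1{2t}\int s^2\,d\rho+F(\mathcal D\mu,\rho)+F(\rho,\nu)
\end{equation}
among compactly supported measures. In particular it has no atoms.

\paragraph{Step 3: the force exerted by $\lambda$.}
Let $v_i=(kn)^{-1}\partial_{z_i}\log J(\lambda/t,z)$. These numbers are bounded. They are ordered like the $z_i$, by Proposition \ref{prop:mono}. We claim that there is a bounded nondecreasing function $v$, depending only on $\mu$, $\nu$ and $t$, such that
\begin{equation}\label{eq:force}
 \frac1n\sum_i|v_i-v(z_i)|\to0\qquad\text{whenever }z\Rightarrow\mu_t .
\end{equation}

For $\zeta\in C_c^1(\R)$ let $\rho_\epsilon$ be the image of $\mu_t$ under $s\mapsto s+\epsilon\zeta(s)$. The functions $F(\mathcal D\mu,\rho_\epsilon)$ and $F(\rho_\epsilon,\nu)$ are convex in $\epsilon$, being limits of convex functions. The other terms of \eqref{eq:onefun} are smooth in $\epsilon$ near $0$, and the total is maximal at $\epsilon=0$. So neither convex function can have a corner at $0$.

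Derivatives of convex functions converge at points where the limit is differentiable. Thus
\[
 \frac1n\sum_i\zeta(z_i)v_i\longrightarrow\frac{d}{d\epsilon}F(\mathcal D\mu,\rho_\epsilon)\Big|_{\epsilon=0}.
\]
By Helly's theorem and the absence of atoms, every subsequence has a further subsequence along which \eqref{eq:force} holds for some $v$. The last display determines $\int\zeta v\,d\mu_t$ for every $\zeta$, and hence determines $v$ almost everywhere. This proves the claim.

\paragraph{Step 4: the recursion.}
Write \eqref{eq:one} as $|\Delta(z)|^{2k}e^{-knU(z)}J(z,a)$, so that $\partial_iU=z_i/t-v_i$. Multiply \eqref{eq:first}, with $z$ in place of $\lambda$, by $\varphi(z_i)|\Delta(z)|^{2k}e^{-knU(z)}$. Sum over $i$ and integrate by parts over $\R^n$. The singular terms combine into a difference quotient of $\varphi$:
\begin{equation}\label{eq:loop}
 \E\sum_i\varphi(z_i)f_i^{ah}=\E\sum_if_i^h\Big[\varphi(z_i)\,\partial_iU-\frac{\varphi'(z_i)}{kn}-\frac1n\sum_{l\ne i}\frac{\varphi(z_i)-\varphi(z_l)}{z_i-z_l}\Big].
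\end{equation}
By Steps 2 and 3, this says that
\begin{equation}
 N_{q+1,n}(\varphi)=N_{q,n}(\psi)+o(1),\qquad
 \psi(s)=\Big(\frac st-v(s)\Big)\varphi(s)-\int\frac{\varphi(s)-\varphi(s')}{s-s'}\,d\mu_t(s').
\end{equation}
The function $\psi$ is bounded and $\mu_t$-almost everywhere continuous. For any such function, $\limsup|N_{q,n}(\psi)|\le C^q\int|\psi|\,d\mu_t$. So convergence of $N_{q,n}$ on $C_c^1$ implies its convergence on all such functions.

Since $N_{0,n}(\varphi)\to\int\varphi\,d\mu_t$, induction on $q$ shows that every $N_{q,n}(\varphi)$ converges. The limit depends only on $\mu$, $\nu$ and $t$. Letting $t\to0$ in \eqref{eq:smooth} proves that $\pi_n$ converges. The marginals of the limit are $\mu$ and $\nu$ because $(p_{ij})$ is doubly stochastic. \qed

\appendix

\section{A random walk representation of the overlaps}\label{app:dunkl}

Let $X_t$ be Dyson's Brownian motion,
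\[
 dX_i=\frac{dB_i}{\sqrt{kn}}+\frac1n\sum_{l\ne i}\frac{dt}{X_i-X_l},
\]
started from a strictly decreasing vector $\lambda$. Since $\beta\ge1$, the particles never collide \cite[Section 4.3]{AGZ}. Given $X$, let $I_t$ be the Markov chain on $\{1,\dots,n\}$ that jumps from $i$ to $l$ at rate $c_{il}=\frac1n(X_i-X_l)^{-2}$. The generator of $(X,I)$ acts on families $\Phi=(\Phi_i(z))_i$ by
\begin{equation}\label{eq:gen}
 (\mathcal A\Phi)_i=\frac1{2kn}\sum_l\partial_l^2\Phi_i+\frac1n\sum_{l\ne l'}\frac{\partial_l\Phi_i}{z_l-z_{l'}}+\frac1n\sum_{l\ne i}\frac{\Phi_l-\Phi_i}{(z_i-z_l)^2}.
\end{equation}
Suppose that $\Phi_1$ is a function on $\R^n$ that is symmetric in $z_2,\dots,z_n$, and that $\Phi_i=\Phi_1\circ s_{1i}$. Then \eqref{eq:gen} is the usual formula for the Dunkl Laplacian: $(\mathcal A\Phi)_i=\frac1{2kn}\sum_lT_l^2\,\Phi_i$.

The heat kernel of this operator on $\R^n$ is \cite{Rosler}
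\[
 C_t\,|\Delta(z)|^{2k}\,e^{-kn(|\lambda|^2+|z|^2)/2t}\,\Dk(\lambda,knz/t).
\]
That is, integrating a continuous compactly supported function against it gives a bounded solution of the heat equation with that initial value. We take an initial value that is symmetric in $z_2,\dots,z_n$, and supported where the coordinates are distinct and $z_1$ is the $j$th largest. We then apply It\^o's formula to the solution along $(X,I)$, with time reversed. This gives, for decreasing $z$,
\begin{equation}\label{eq:kernel}
 \Prob(X_t\in dz,\ I_t=j\mid I_0=i)=n!\,C_t\,|\Delta(z)|^{2k}\,e^{-kn(|\lambda|^2+|z|^2)/2t}\,J(\lambda,z/t)\,p_{ij}(\lambda,z/t)\,dz .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Fix the path of $X$. If $i<i'<l$, then $c_{il}\le c_{i'l}$. If $l<i<i'$, then $c_{il}\ge c_{i'l}$.

Two copies of the chain started from $i<i'$ can therefore be coupled so that their order is never reversed. Whenever one copy jumps to a site beyond the other, the other jumps there too. This is possible because it has the larger rate for that site. The remaining jumps are independent, and the copies move together once they meet.

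So $\E[h_{I_1}\mid X,\ I_0=i]$ is nonincreasing in $i$ when $h$ is nonincreasing. By \eqref{eq:kernel} with $t=1$, the same is true of $f_i^h(\lambda,z)$ for almost every decreasing $z$. By continuity it is true for all decreasing $\lambda$ and $z$, and by permutation invariance for all $\lambda$.

Finally, the choice $h=(1,0,\dots,0)$ shows that $p_{11}$ is the largest entry of a column whose sum is $1$.
\end{proof}

\section{Comparison with known cases}\label{app:compare}

\paragraph{Sources of low rank.}
If $\nu=\delta_0$, then $\mu$ is the usual equilibrium measure of $V$ and $\pi=\mu\otimes\delta_0$. So
\[
 K(x,y)=m_\mu(x)/y,\qquad Y(x,y)=\max(y,m_\mu(x)).
\]
Thus $c(\alpha)$ solves $m_\mu(c)=\alpha$ when this equation has a solution beyond $\redge$, and equals $\redge$ otherwise. The function $\Psi_0$ is the usual effective potential, normalized to vanish at $\redge$. Theorem \ref{thm:location} becomes the phase diagram of \cite{BW,Wang}. The factor $(1-K(u,\alpha))^{k-1}$ in \eqref{eq:cond} is proportional to $(\alpha-m_\mu(u))^{\beta/2-1}$, which appears in the function $\mathcal M_\beta$ of \cite{Wang}.

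\paragraph{The spectral curve.}
Let $V$ be $C^1$. Then \eqref{eq:loop} also holds for the model \eqref{eq:pdf}, with $U=\sum_iV(z_i)$. Take $\varphi(s)=(x-s)^{-1}$ near $\supp\mu$, take $h$ equal to $(y-a_j)^{-1}$ near $\supp\nu$ and bounded elsewhere, and let $n\to\infty$. The result is
\begin{equation}\label{eq:curve}
 \big(V'(x)-m_\mu(x)-y\big)\big(K(x,y)-1\big)=P(x,y)+y-V'(x),
\end{equation}
where
\[
 P(x,y)=\iint\frac{V'(x)-V'(s)}{(x-s)(y-b)}\,d\pi(s,b).
\]
If $V$ is a polynomial and $\nu$ has finite support, $P$ is rational. The curve $K=1$ and the graph of $V'-m_\mu$ are then two branches of the algebraic spectral curve $V'(x)-y=P(x,y)$. Where $K(x,\alpha)>1$, the derivative $\partial_x\Psi(x;\alpha)$ is the difference of these two branches. At a detached eigenvalue $x_0$ we have $V'(x_0)-m_\mu(x_0)=\alpha$. Differentiating \eqref{eq:curve} in $y$ there shows that the limiting overlap is $1+\partial_yP(x_0,\alpha)$.

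\paragraph{The Gaussian potential.}
For $V(x)=x^2/2$ we have $P(x,y)=m_\nu(y)$. A supercritical spike $\alpha$ therefore produces an outlier at $\alpha+m_\nu(\alpha)$, with overlap $1+m_\nu'(\alpha)$. These are the formulas of \cite{CDFF,Capitaine}.

\end{document}
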